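\documentclass{amsart}
\usepackage{latexsym,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\hn}{\hat{\nu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}
\title{The future asymptotics of Bianchi VIII spacetimes with general matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringstr\"om determined the limits of the Wainwright--Hsu variables in the expanding direction of Bianchi VIII vacuum spacetimes. We prove that the same limits are attained in the presence of any matter which obeys the dominant energy condition and for which the sum of any two principal pressures is non-negative. No matter model is specified, the data may be large, and the metric need not be diagonal. The pressure condition is sharp. The same hypotheses give an optimal rate of convergence, and they imply that the length of the circle fibres, divided by $\ln t$, converges to a fixed multiple of an asymptotic mass. For vacuum, Maxwell fields and massless collisionless matter we obtain expansions of the metric to all orders, with universal coefficients.
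\end{abstract}
\maketitle

\section{Introduction}
We first specify the spacetimes under consideration. Let $G$ be a connected Lie group with Lie algebra $\mathfrak{g}=\mathfrak{sl}(2,\mathbb{R})$, let $g(t)$ be a smooth family of left invariant metrics on $G$, and let $T$ be the Einstein tensor of
\begin{equation}\label{eq:metric}
\bar{g}=-dt^{2}+g(t).
\end{equation}
Relative to $\partial_{t}$, the tensor $T$ splits into an energy density $\rho$, a momentum density $j$ and a stress tensor $P$. The eigenvalues of $P$ are the principal pressures.

\begin{definition}\label{def:adm}
An \textit{admissible spacetime} is a metric (\ref{eq:metric}) on $[t_{0},\infty)\times G$ such that
\begin{itemize}
\item[(E1)] $T$ satisfies the dominant energy condition,
\item[(E2)] the sum of any two principal pressures is non-negative.
\end{itemize}
\end{definition}

Given (E1), condition (E2) holds if the pressures are non-negative, and also if $T$ is trace free. The definition therefore covers tilted perfect fluids with non-negative pressure, Vlasov and Boltzmann gases of massive or massless particles, Maxwell and Yang--Mills fields, and mixtures of these, interacting or not. Existence up to $t=\infty$ is part of the definition, since it depends on the matter model. It is proved in \cite{ren1} for a class of models containing perfect fluids and collisionless matter. For the Einstein--Maxwell equations it is elementary, see Section \ref{section:rad}.

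Let $k=\frac12\partial_{t}g$ and $\theta=\tr k$. We shall see that $\theta>0$. For a left invariant orthonormal basis, define the symmetric matrix $n$ by $[e_{a},e_{b}]=\epsilon_{abc}n^{cd}e_{d}$. At each time the basis can be chosen so that $n$ is diagonal with $n_{1}<0<n_{2},n_{3}$. In general $k$ is not diagonal in this basis. The variables of Wainwright and Hsu \cite{whsu} are
\begin{gather*}
N_{a}=\frac{n_{a}}{\theta},\quad \Sigma_{ab}=\frac{k_{ab}}{\theta}-\frac{\delta_{ab}}{3},\quad \Omega=\frac{3\rho}{\theta^{2}},\quad \frac{d\tau}{dt}=\frac{\theta}{3},\\
\Sigma_{+}=\tfrac32(\Sigma_{22}+\Sigma_{33}),\quad \Sigma_{-}=\tfrac{\sqrt3}{2}(\Sigma_{22}-\Sigma_{33}).
\end{gather*}
We also put
\begin{gather*}
\cE=\Omega+\Sigma_{-}^{2}+3\Sigma_{23}^{2}+\tfrac34(N_{2}-N_{3})^{2},\\
\ell=(n_{2}n_{3})^{-1/2},\quad V=|\det n|^{-1},\quad r=(V/\ell)^{1/2}.
\end{gather*}
Here $V$ is a constant multiple of the volume element. If $G=\mathrm{PSL}(2,\mathbb{R})$, the integral curves of $e_{1}$ are circles of length $2\pi\ell$, and $r$ is the scale factor transverse to them.

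In vacuum, Ringstr\"om \cite{rin1} proved that, as $\tau\to\infty$,
\begin{equation}\label{eq:limits}
N_{1}\to0,\quad N_{2},N_{3}\to\infty,\quad \Sigma_{+}\to\tfrac12,\quad N_{1}(N_{2}+N_{3})\to-\tfrac12,\quad \cE\to0 .
\end{equation}
In \cite{rin2} he showed that, except for the NUT solutions, $\ell$ and $r$ are constant multiples of $(\ln t)^{1/2}$ and $t$ up to relative errors $O(\ln\ln t/\ln t)$, and he computed several terms in the expansion of $\Sigma_{+}$. Horwood, Hancock, The and Wainwright \cite{hhtw} extended (\ref{eq:limits}) to non-tilted perfect fluids with pressure $(\gamma-1)\rho$, $1\leq\gamma\leq2$. They also gave decay rates, by a derivation which they describe as not fully rigorous. Hervik and Lim \cite{hl} studied tilted fluids by means of a reduced system, local stability analysis and numerical experiments. For anisotropic and collisionless matter, the results known to us assume local rotational symmetry; see \cite{hei}, and \cite{ren2} for the related type III. All of this work uses specific matter equations. A result depending only on energy conditions is available when there is a positive cosmological constant, namely the theorem of Wald \cite{wald}.

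Here we obtain such a result without a cosmological constant. Theorem \ref{thm:limits} states that \textit{(\ref{eq:limits}) holds in every admissible spacetime}. Theorem \ref{thm:rates} adds that in every admissible spacetime
\[
\limsup_{\tau\to\infty}\tau\cE\leq1,\qquad \frac{r}{t}\to1,\qquad \frac{\ell}{\ln t}\to\frac{m_{\infty}}{2},\quad\text{where}\quad m_{\infty}=\lim_{t\to\infty}\tfrac13\theta^{2}V\cE
\]
exists and is finite. These statements are optimal. For matter carrying a conserved rest mass, $m_{\infty}$ equals that mass and $\tau\Omega\to1$ (Proposition \ref{prop:mass}). The limits can fail if (E2) is violated by an arbitrarily small fraction of $\rho$ (Proposition \ref{prop:sharp}). In Theorem \ref{thm:rad} we consider vacuum, Maxwell fields and massless collisionless matter. Apart from the rotationally symmetric electrovacuum solutions, $\ell$ and $r$ then have expansions to all orders, the first of which begins
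\begin{equation}\label{eq:explicit}
\ell^{2}=2J\left[\ln t+\ln\ln t+\gamma+\frac{\ln\ln t+\gamma-7/4}{\ln t}+O\Big(\frac{(\ln\ln t)^{2}}{(\ln t)^{2}}\Big)\right].
\end{equation}
Only the constants $J>0$ and $\gamma$ depend on the solution. In vacuum this sharpens the expansions of the metric in \cite{rin2}.

The reasoning is as follows. The reduced Hamiltonian $\theta^{3}V$ of Fischer and Moncrief \cite{fm} is decreasing. By adding a bounded function to its logarithm, we show that it decays exponentially in $\tau$. It also bounds the period of the oscillations in $\Sigma_{-}$ and $N_{2}-N_{3}$, so these can be removed with an exponentially small error. For this we use a correction term of the kind introduced in \cite{whu} and used in \cite{hhtw}. Next, we normalize with the expansion rate of $\ell r$ in place of $\theta$. This choice is suggested by the $2+1$ dimensional reduction of $U(1)$ symmetric spacetimes and its monotone energy, see \cite{cbm,lott}, although $e_{1}$ need not be a Killing field. The normalized curvature transverse to the fibres is then almost monotone, because the transverse pressure is non-negative. Its monotonicity forces the normalized expansion rate of the fibres to tend to zero. Since the energy $\cE$ drives the expansion of the fibres, it has to tend to zero as well.

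Section \ref{section:eq} contains the equations. The limits are derived in Section \ref{section:limits} and the rates in Section \ref{section:rates}. Sections \ref{section:mass} and \ref{section:rad} concern massive matter and radiation. In the last section we describe the spatial metric and discuss the necessity of (E2).

\section{The equations}\label{section:eq}
Let $\bar{e}_{a}(t)$ be a left invariant orthonormal basis with $\partial_{t}\bar{e}_{a}=-k\bar{e}_{a}$, oriented so that $\det n<0$. In this Fermi propagated basis the standard orthonormal frame equations \cite{emac} read
\begin{gather}
\dot{n}=kn+nk-\theta n,\qquad \dot{k}=-\theta k-\Ric+P+\tfrac12(\rho-\tr P)I,\label{eq:evol}\\
\theta^{2}-|k|^{2}+\tr\Ric=2\rho,\qquad (kn-nk)_{ab}=\pm\epsilon_{abc}j_{c},\label{eq:con}
\end{gather}
where a dot denotes $d/dt$, the sign is immaterial, and
\[
\Ric=2n^{2}-(\tr n)n-[\tr n^{2}-\tfrac12(\tr n)^{2}]I.
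\]
It follows that
\begin{equation}\label{eq:ray}
\dot{V}=\theta V,\qquad \dot\theta=-|k|^{2}-\tfrac12(\rho+\tr P).
\end{equation}

\subsection{Splitting off the fibre}
The following decomposition is essentially that of \cite{hl}. The negative eigenvalue $-\nu$ of $n$ is simple, so it has a smooth unit eigenvector $e_{1}$. Complete it to an orthonormal basis whose components with respect to the $\bar{e}_{a}$ satisfy $\dot{e}_{1}=\omega_{2}e_{2}+\omega_{3}e_{3}$ and $\dot{e}_{A}=-\omega_{A}e_{1}$, $A=2,3$. In this basis write
\[
n=\begin{pmatrix}-\nu&0\\0&n_{\perp}\end{pmatrix},\quad
k=\begin{pmatrix}h_{1}&y^{t}\\y&hI+z\end{pmatrix},\quad
P=\begin{pmatrix}p_{1}&*\\ *&pI+\Pi\end{pmatrix},
\]
with $n_{\perp}=\mu I+w$. Here $w,z,\Pi$ are trace free symmetric $2\times2$ matrices, for which we use the inner product $\langle z,w\rangle=\frac12\tr(zw)$. Thus $n_{2},n_{3}=\mu\pm|w|$. Condition (E2) says that $P$ has non-negative trace on every plane. The energy conditions will only be used through
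\begin{equation}\label{eq:ec}
|j|,\ |p_{1}|,\ |\Pi|\leq\rho,\qquad 0\leq p\leq\rho,\qquad p_{1}+p\geq0 .
\end{equation}
In particular $\tr P=p_{1}+2p\geq0$.

The change of basis adds $X\mathsf{A}-\mathsf{A}X$ to the derivative of a symmetric matrix $X$, where $\mathsf{A}=\left(\begin{smallmatrix}0&-\omega^{t}\\ \omega&0\end{smallmatrix}\right)$. The off diagonal block of the equation for $n$ gives
\[
(n_{\perp}+\nu)\omega=-(n_{\perp}-\nu)y,
\]
so that $|\omega|\leq|y|$. The diagonal blocks of $\Ric$ are $\frac12\nu^{2}-2|w|^{2}$ and $-(\mu\nu+\frac12\nu^{2})I+(2\mu+\nu)w$. Hence (\ref{eq:evol}) yields
\begin{equation}\label{eq:split}
\begin{aligned}
\dot\nu&=(h_{1}-2h)\nu,\qquad \dot\mu=-h_{1}\mu+2\langle z,w\rangle,\qquad \dot{w}=-h_{1}w+2\mu z,\\
\dot{h}_{1}&=-\theta h_{1}-\tfrac12\nu^{2}+2|w|^{2}+\tfrac12(\rho+p_{1})-p+2y\cdot\omega,\\
\dot{h}&=-\theta h+\mu\nu+\tfrac12\nu^{2}+\tfrac12(\rho-p_{1})-y\cdot\omega,\\
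\dot{z}&=-\theta z-(2\mu+\nu)w+\Pi-(y\omega^{t}+\omega y^{t}-(y\cdot\omega)I).
\end{aligned}
\end{equation}
Since $\ell^{-2}=\mu^{2}-|w|^{2}$ and $r^{2}=\ell/\nu$, we have $\dot\ell=h_{1}\ell$ and $\dot{r}=hr$. Put $b=h+h_{1}$. The constraints (\ref{eq:con}) give
\begin{equation}\label{eq:con2}
b^{2}=h_{1}^{2}+\mu\nu+\tfrac14\nu^{2}+|z|^{2}+|w|^{2}+|y|^{2}+\rho,\qquad |(n_{\perp}+\nu)y|=|j_{\perp}|,
\end{equation}
where $j_{\perp}=(j_{2},j_{3})$. Thus $|b|>|h_{1}|$, and $\theta=2b-h_{1}$ is non-zero and has the sign of $b$. By (\ref{eq:ray}), $\dot\theta\leq-\theta^{2}/3$, so a negative $\theta$ would blow up in finite time. Therefore $\theta$ and $b$ are positive.

\subsection{Normalized variables}
Let
\[
(x,Y,Z,W,\hn,\hat\omega)=\frac{(h_{1},y,z,w,\nu,\omega)}{b},\qquad M=\frac{b}{\mu},\qquad \kappa=\frac{\mu\nu}{b^{2}} .
\]
A hat on a matter quantity denotes division by $b^{2}$. Note that $\hn=\kappa M$. With $E=\hr+|Z|^{2}+|W|^{2}$, the first constraint is
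\begin{equation}\label{eq:constraint}
1=\kappa+x^{2}+E+\tfrac14\hn^{2}+|Y|^{2}.
\end{equation}
All the normalized variables, with the possible exception of $M$, are therefore bounded. Define a time $s$ by $ds/dt=b$ and $s(t_{0})=0$, and let a prime denote $d/ds$. Put
\[
Q=x^{2}+\hp+|Z|^{2}-|W|^{2}+\tfrac14\hn^{2}+|Y|^{2}-Y\cdot\hat\omega,\qquad \chi=\tfrac12M\langle Z,W\rangle .
\]
Adding the equations for $h$ and $h_{1}$, and eliminating $\mu\nu+\rho$ by (\ref{eq:con2}), we get
\begin{equation}\label{eq:b}
b'=-(1-x+Q)b .
\end{equation}
So $1/b$ grows at most linearly in $t$, and $s\to\infty$ as $t\to\infty$. The remaining equations become $\ell'=x\ell$ and
\begin{align}
x'&=-(1-Q)x+2|W|^{2}-\tfrac12\hn^{2}+\tfrac12(\hr+\hp_{1})-\hp+2Y\cdot\hat\omega,\label{eq:x}\\
\kappa'&=2(Q+2\chi)\kappa,\qquad M'=(2x-1-Q-4\chi)M,\label{eq:kappa}\\
W'&=(1-2x+Q)W+2M^{-1}Z,\label{eq:W}\\
Z'&=(Q-1)Z-(2M^{-1}+\hn)W+\hat\Pi+O(|Y|^{2}).\label{eq:Z}
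\end{align}
From (\ref{eq:kappa})--(\ref{eq:Z}),
\begin{equation}\label{eq:chi}
\chi'=|Z|^{2}-|W|^{2}-\tfrac12M\hn|W|^{2}+(Q-1-4\chi)\chi+\tfrac12M\langle\hat\Pi+O(|Y|^{2}),W\rangle .
\end{equation}
The variables of the introduction are recovered from $\theta=(2-x)b$ and
\begin{equation}\label{eq:dict}
\begin{gathered}
\Sigma_{+}=\frac{1-2x}{2-x},\qquad N_{1}(N_{2}+N_{3})=-\frac{2\kappa}{(2-x)^{2}},\qquad \cE=\frac{3E}{(2-x)^{2}},\\
N_{2}+N_{3}=\frac{2}{(2-x)M},\qquad \Sigma_{12}^{2}+\Sigma_{13}^{2}=\frac{|Y|^{2}}{(2-x)^{2}},\qquad \tau'=\frac{2-x}{3}.
\end{gathered}
\end{equation}
We also record that
\begin{equation}\label{eq:br}
(br)^{2}=\mu\ell/\kappa,\qquad \mu\ell=(1-M^{2}|W|^{2})^{-1/2}.
\end{equation}

Constants below may depend on the solution, and all limits are taken as $s\to\infty$. We write $F_{1}\simeq F_{2}$ if $F_{1}-F_{2}=O(e^{-cs})$ for some $c>0$.

\begin{lemma}\label{lemma:lin}
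Let $a>0$, and let $\varphi>0$ satisfy $\varphi'/\varphi\to0$. Suppose that $\eta'=-(a+o(1))\eta+F$. If $F=O(\varphi)$, $F=o(\varphi)$ or $F\simeq0$, then $\eta$ has the same property.
\end{lemma}
\textit{Proof}. We have $(\eta/\varphi)'=-(a+o(1))\eta/\varphi+F/\varphi$, and the first two claims follow by variation of constants. For the third, consider $e^{cs}\eta$ with $c<a$ small. $\Box$

\section{The limits}\label{section:limits}
Throughout this section and the next, the spacetime is admissible.

\subsection{The reduced Hamiltonian}
The period of the oscillation in (\ref{eq:W}) and (\ref{eq:Z}) is of order $M$. The first task is to show that it is integrable.

\begin{lemma}\label{lemma:M}
The quantities $\theta^{3}V$, $M$, $\hn$, $Y$ and $\chi$ are all $\simeq0$. For large $s$, $|Y|\leq2M|\hat{j}_{\perp}|\leq2M$.
\end{lemma}
\textit{Proof}. Let $\cH=\theta^{3}V$ and $\Delta=(1-2x)^{2}+|Z|^{2}+|Y|^{2}+\hr$. By (\ref{eq:ray}),
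\begin{equation}\label{eq:H}
(\ln\cH)'=-\frac{3}{2-x}\Big[\tfrac23(1-2x)^{2}+2|Z|^{2}+2|Y|^{2}+\tfrac12(\hr+\tr\hat{P})\Big]\leq-\tfrac12\Delta .
\end{equation}
Since $\kappa\leq1$, $\mu^{2}\geq\det n_{\perp}$ and $b<\theta$,
\[
M\leq\frac{M}{\kappa}=\frac{b^{3}}{\nu\mu^{2}}\leq b^{3}V\leq\cH .
\]
Hence $M$ is bounded, and so is $\chi$. As $\Delta$ is bounded, each of $1-2x$, $Z$, $Y$, $\hr$, $\hat{P}$ and $\chi$ is $O(\Delta^{1/2})$. Equations (\ref{eq:x}) and (\ref{eq:chi}) then give
\begin{align*}
x'&=-x(1-x^{2})+(2-x)\big(|W|^{2}-\tfrac14\hn^{2}\big)+O(\Delta^{1/2})\leq-\tfrac38+3|W|^{2}+C\Delta^{1/2},\\
\chi'&\leq-|W|^{2}+C\Delta^{1/2}.
\end{align*}
Consequently $(x+3\chi)'\leq-\frac14+C_{1}\Delta$ for some $C_{1}>0$. By (\ref{eq:H}),
\[
(x+3\chi+2C_{1}\ln\cH)'\leq-\tfrac14 .
\]
Since $x+3\chi$ is bounded, $\cH\simeq0$. The same follows for $M$, $\hn$ and $\chi$. The eigenvalues of $n_{\perp}$ are at least $b(M^{-1}-1)$, so the estimate for $Y$ follows from (\ref{eq:con2}) once $M\leq\frac12$. $\Box$

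\subsection{Removing the oscillations}
Define
\[
\tx=x+(1-x)\chi,\qquad \Psi=|Z|^{2}+|W|^{2}+\hp_{1}+\hp .
\]
Then $\tx\simeq x$, and (\ref{eq:ec}) implies
\begin{equation}\label{eq:signs}
0\leq\hp\leq E,\qquad 0\leq\Psi\leq2E .
\end{equation}

\begin{lemma}\label{lemma:av}
We have $Q\simeq x^{2}+\hp+\chi'$ and
\begin{align}
1-\kappa&\simeq x^{2}+E,\label{eq:av0}\\
(\ln\kappa-2\chi)'&\simeq2(x^{2}+\hp),\label{eq:av1}\\
\tx'&\simeq-(1-x^{2}-\hp)x+\tfrac12(E+\Psi)-\tfrac32\hp .\label{eq:av2}
\end{align}
\end{lemma}
\textit{Proof}. By Lemma \ref{lemma:M} and (\ref{eq:chi}), $\chi'\simeq|Z|^{2}-|W|^{2}$. This gives the formula for $Q$, and then (\ref{eq:av1}) follows from (\ref{eq:kappa}). Relation (\ref{eq:av0}) is the constraint. Since $x'$ is bounded,
\[
\tx'\simeq x'+(1-x)\chi'\simeq-(1-x^{2}-\hp)x+\chi'+2|W|^{2}+\tfrac12(\hr+\hp_{1})-\hp .
\]
As $\chi'+2|W|^{2}\simeq|Z|^{2}+|W|^{2}$, this is (\ref{eq:av2}). $\Box$

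\begin{thm}\label{thm:limits}
In every admissible spacetime, $\tau\to\infty$ as $t\to\infty$, and
\begin{gather*}
N_{1}\to0,\qquad N_{2},N_{3}\to\infty,\qquad N_{2}-N_{3}\to0,\qquad N_{1}(N_{2}+N_{3})\to-\tfrac12,\\
\Sigma_{+}\to\tfrac12,\qquad \Sigma_{-},\Sigma_{12},\Sigma_{13},\Sigma_{23}\to0,\qquad \Omega\to0 .
\end{gather*}
\end{thm}
\textit{Proof}. The function $\ln\kappa-2\chi$ is bounded above, and $\hp\geq0$. By (\ref{eq:av1}), $x^{2}+\hp$ is integrable and $\kappa$ has a limit $\kappa_{\infty}\in(0,1]$. Since $x'$ is bounded, $x\to0$. By (\ref{eq:av0}), $E\to1-\kappa_{\infty}$. Integrating (\ref{eq:av2}) and using $\Psi\geq0$, we obtain
\[
\tx(s)\geq\tfrac12(1-\kappa_{\infty})s-o(s).
\]
But $\tx$ is bounded, so $\kappa_{\infty}=1$. Thus
\begin{equation}\label{eq:lim}
x\to0,\qquad \kappa\to1,\qquad E\to0 .
\end{equation}
The theorem follows from (\ref{eq:dict}) and Lemma \ref{lemma:M}. $\Box$

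By (\ref{eq:br}) and (\ref{eq:lim}), $br\to1$, and hence $\dot{r}=(1-x)br\to1$. Therefore
\begin{equation}\label{eq:times}
r/t\to1,\qquad bt\to1,\qquad s/\ln t\to1,\qquad \tau/s\to\tfrac23,\qquad M\sim\ell/t .
\end{equation}

\section{The rate of convergence}\label{section:rates}
Let
\[
U(s)=2\int_{s}^{\infty}(x^{2}+\hp)\,ds' .
\]
By (\ref{eq:av1}) and (\ref{eq:av0}), $\kappa\simeq e^{-U}$ and $E\simeq1-e^{-U}-x^{2}$. Put $\cR=U^{2}+x^{2}+\hp+e^{-cs}$, with $c>0$ small. Then
\begin{equation}\label{eq:EU}
E=U+O(\cR),\qquad E\leq U+O(e^{-cs}),
\end{equation}
and (\ref{eq:av2}) becomes
\begin{equation}\label{eq:key}
\tx'+x=\tfrac12(U+\Psi)+O(\cR).
\end{equation}
Thus $x$ relaxes towards a value which is essentially at least $U/2$, while $U'\leq-2x^{2}$. The next lemma makes the resulting decay precise.

\begin{lemma}\label{lemma:U}
We have $\limsup sU\leq2$, and $U\ell$ converges to some $m_{\infty}\in[0,\infty)$. If $m_{\infty}>0$, then $\Psi$ is integrable.
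\end{lemma}
\textit{Proof}. If $U$ has a zero, then $U$ and $x$ vanish from then on, and the lemma holds with $m_{\infty}=0$. Assume therefore that $U>0$, and let $D=(x-U/2)^{2}+\hp\geq0$. Then
\[
(\ln U)'=-\frac{2D}{U}-2x+\frac{U}{2}.
\]
Combining this with (\ref{eq:key}) and $\ell'=x\ell$, we get
\begin{align}
[\ln(Ue^{-2\tx})]'&=-2D/U-\Psi-U/2+O(\cR),\label{eq:F}\\
[\ln(U\ell e^{-\tx})]'&=-2D/U-\Psi/2+O(\cR).\label{eq:G}
\end{align}
Now $\cR\leq C(D+U^{2}+e^{-cs})$ and $U\to0$. For large $s$, the right hand side of (\ref{eq:F}) is therefore at most $-U/2+C_{2}(U^{2}+e^{-cs})$. The function
\[
F=U\exp(-2\tx+C_{2}e^{-cs}/c)
\]
thus satisfies $F/U\to1$ and $F'\leq-(\frac12-o(1))F^{2}$. Integrating $(1/F)'$ gives the first claim.

It follows that $\cR$ is integrable. By (\ref{eq:G}), $\ln(U\ell e^{-\tx})$ is the sum of a non-increasing function and a convergent one. Hence $U\ell$ has a finite limit. If the limit is positive, the non-increasing function is bounded, and so $\Psi$ is integrable. $\Box$

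\begin{lemma}\label{lemma:ell}
The function $\ell$ has a limit in $(0,\infty]$, and $\ell/s\to m_{\infty}/2$. Moreover, $x=O(1/s)$ and $\ell E\to m_{\infty}$.
\end{lemma}
\textit{Proof}. Multiply $\ell e^{\tx}$ by the exponential of the integral, from $s$ to $\infty$, of the error term in (\ref{eq:key}). The result is a function $L$ with
\[
L/\ell\to1,\qquad L'=\tfrac12(U+\Psi)L\geq0 .
\]
This proves the first claim. It also shows that $L'/L\to0$, so that $e^{-cs}L\to0$.

If $m_{\infty}=0$, then $L'\to0$ by (\ref{eq:signs}) and (\ref{eq:EU}), and so $\ell/s\to0$. If $m_{\infty}>0$, then $L$ increases to infinity and $\Psi$ is integrable, whence $\int_{0}^{s}\Psi L=o(L(s))$. Since $UL\to m_{\infty}$, integration gives $(1-o(1))L=(m_{\infty}/2+o(1))s$.

By (\ref{eq:EU}), $E=O(1/s)$. Hence (\ref{eq:av2}) and (\ref{eq:signs}) give $\tx'=-(1+o(1))\tx+O(1/s)$, and $x=O(1/s)$ by Lemma \ref{lemma:lin}. Finally, $E\simeq1-e^{-U}-x^{2}=U+O(s^{-2})$ and $\ell=O(s)$, so that $\ell E\to m_{\infty}$. $\Box$

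\begin{thm}\label{thm:rates}
In every admissible spacetime,
\[
\limsup_{\tau\to\infty}\tau\cE\leq1,\qquad \Sigma_{+}=\tfrac12+O(\tau^{-1}),\qquad N_{1}(N_{2}+N_{3})=-\tfrac12+O(\tau^{-1}).
\]
The limit $m_{\infty}=\lim\frac13\theta^{2}V\cE$ exists and is finite, $\ell$ converges in $(0,\infty]$, and
\[
\lim_{t\to\infty}\frac{\ell}{\ln t}=\frac{m_{\infty}}{2},\qquad r=t\Big[1+O\Big(\frac{1}{\ln t}\Big)\Big].
\]
\end{thm}
\textit{Proof}. By (\ref{eq:dict}) and (\ref{eq:times}), $\tau\cE=(\frac12+o(1))sE$, and $\limsup sE\leq2$ by Lemma \ref{lemma:U} and (\ref{eq:EU}). Both $x$ and $1-\kappa$ are $O(1/s)$. This gives the next two estimates, as well as $\dot{r}=(1-x)br=1+O(1/\ln t)$. Since $\frac13\theta^{2}V\cE=(br)^{2}\ell E$, the remaining statements follow from Lemma \ref{lemma:ell}. $\Box$

\section{Massive matter}\label{section:mass}
We say that the matter \textit{has rest mass} $m_{0}>0$ if the function $\varrho=m_{0}/V$ satisfies
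\begin{equation}\label{eq:rest}
C^{-1}\tr P\leq\rho-\varrho\leq C\,\tr P
\end{equation}
for some constant $C$. A particle of mass $m$, momentum $q$ and energy $q^{0}$ satisfies
\[
\frac{|q|^{2}}{2q^{0}}\leq q^{0}-m\leq\frac{|q|^{2}}{q^{0}} .
\]
Furthermore, left invariant vector fields on $G$ are divergence free, so that $V$ times the density of a conserved left invariant current is constant. Thus (\ref{eq:rest}) holds for dust, tilted or not, and for any Vlasov or Boltzmann gas of massive particles whose number is conserved. It continues to hold if electromagnetic fields or massless particles are added, since these have $\rho=\tr P$.

\begin{prop}\label{prop:mass}
Consider an admissible spacetime whose matter has rest mass $m_{0}>0$. Then $m_{\infty}=m_{0}$, and
\[
\frac{\ell}{\ln t}\to\frac{m_{0}}{2},\quad \tau\Omega\to1,\quad \tau(\cE-\Omega)\to0,\quad \tau\big(\tfrac12-\Sigma_{+}\big)\to\tfrac12,\quad \frac{\tr P}{\rho}\to0 .
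\]
\end{prop}
\textit{Proof}. We have $\ell\hat\varrho=m_{0}/(br)^{2}\to m_{0}$ and $E\geq\hat\varrho$, so that $m_{\infty}\geq m_{0}>0$. By Lemma \ref{lemma:U}, the function $\Psi+\hp=|Z|^{2}+|W|^{2}+\tr\hat{P}$ is integrable. By (\ref{eq:rest}) it is comparable to $E-\hat\varrho$. But $\ell(E-\hat\varrho)\to m_{\infty}-m_{0}$ and $\ell=O(s)$. Since $1/s$ is not integrable, $m_{\infty}=m_{0}$.

Hence $sE\to2$, $s(\Psi+\hp)\to0$ and $s\hr\to2$. By (\ref{eq:av2}),
\[
\tx'=-(1+o(1))\tx+(1+o(1))/s .
\]
Lemma \ref{lemma:lin}, applied to $\tx-1/s$, gives $sx\to1$. The statements now follow from (\ref{eq:dict}) and (\ref{eq:times}). $\Box$

\textit{Remark}. The constant $1$ in Theorem \ref{thm:rates} is therefore optimal. For dust, the proposition proves the leading order rates for $\Omega$ and $\Sigma_{+}$ given in \cite{hhtw,hl}.

\section{Radiation}\label{section:rad}
In this section the matter consists of a left invariant source free Maxwell field and a collisionless gas of massless uncharged particles. Either or both may vanish. In the Fermi propagated basis, the field $\Phi=\mathbf{E}+i\mathbf{B}\in\mathbb{C}^{3}$ satisfies
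\begin{equation}\label{eq:max}
\dot\Phi=(k-\theta+in)\Phi .
\end{equation}
It contributes $\frac12|\Phi|^{2}$ to $\rho$, $\frac12|\Phi|^{2}I-\mathrm{Re}(\Phi\Phi^{*})$ to $P$, and $\mathbf{E}\times\mathbf{B}$ to $j$. The distribution function $f(t,q)\geq0$ is smooth, has compact support in $\mathbb{R}^{3}\setminus\{0\}$ at $t_{0}$, and is constant along the solutions of
\begin{equation}\label{eq:geo}
\dot{q}=-kq+|q|^{-1}(nq)\times q .
\end{equation}
It contributes $\int f|q|\,dq$ to $\rho$ and $\int fqq^{t}|q|^{-1}dq$ to $P$. Conditions (E1) and (E2) hold, and $\tr P=\rho$.

If $f=0$, we have a system of ordinary differential equations. Its expanding solutions are global to the future, because $|k|\leq\theta\leq\theta(t_{0})$ and the equations for $n$ and $\Phi$ are linear.

Write $\Phi=(\Phi_{1},\Phi_{\perp})$ and $q=(q_{1},q_{\perp})$ in the basis $e_{a}$. We call a solution \textit{exceptional} if $f$, $y$, $z$, $w$ and $\Phi_{\perp}$ vanish. These are the locally rotationally symmetric electrovacuum solutions, and they include the NUT solutions. By uniqueness, it suffices that the conditions hold at one time.

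\begin{lemma}\label{lemma:p}
We have $\Phi_{1}/b\simeq0$ and $\hp\simeq0$. If $f\neq0$, then $\liminf\ell^{2}\hr>0$.
\end{lemma}
\textit{Proof}. Let $\phi=\Phi/b$. By (\ref{eq:max}) and (\ref{eq:b}),
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi_{1}'&=(x-1+Q-i\hn)\phi_{1}+(Y+\hat\omega)\cdot\phi_{\perp},\\
\phi_{\perp}'&=(Q-x+Z+ib^{-1}n_{\perp})\phi_{\perp}+(Y-\hat\omega)\phi_{1}.
\end{aligned}
\end{equation}
Since $x,Q\to0$ and $Y\simeq0$, we get $(|\phi_{1}|^{2})'\simeq-(2+o(1))|\phi_{1}|^{2}$. Thus $\phi_{1}\simeq0$ by Lemma \ref{lemma:lin}. The field contributes $\frac12|\phi_{1}|^{2}$ to $\hp$.

For a particle, put $u=\ell q_{1}$ and $v=rq_{\perp}$. By (\ref{eq:evol}) and (\ref{eq:geo}), the quantity
\[
Vq^{t}nq=v^{t}(\ell n_{\perp})v-u^{2}
\]
is conserved. Since $\ell n_{\perp}=I+O(M)$, we have $|v|\leq C(1+|u|)$ on the support of $f$ for large $s$. The first component of (\ref{eq:geo}) gives $|\dot{u}|\leq\ell(2|y|+|w|)|q_{\perp}|$, and so $|u'|\leq3|v|\ell/r$. As $\ell/r\simeq0$, Gr\"onwall's lemma shows that $u$ and $v$ are uniformly bounded on the support of $f$.

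The vector field in (\ref{eq:geo}) has divergence $-\theta$. Hence
\[
\mathcal{N}=V\int f\,dq=\int f\,du\,dv
\]
is constant. The gas therefore contributes at most $C\mathcal{N}/(b^{2}rV)\simeq0$ to $\hp$.

Suppose that $\mathcal{N}>0$. Since $f$ and $v$ are uniformly bounded, there is a fixed $\delta>0$ such that the set $|u|\leq\delta$ contributes at most $\mathcal{N}/2$ to the last integral. Thus $\rho\geq\delta\mathcal{N}/(2\ell V)$, that is, $\ell^{2}\hr\geq\delta\mathcal{N}/(2b^{2}r^{2})$. Since $br\to1$, the lemma follows. $\Box$

Since $\hp\simeq0$ and $\tr P=\rho$, we have $\Psi\simeq E$. The equations of Lemma \ref{lemma:av} now close:
\begin{equation}\label{eq:closed}
U'\simeq-2x^{2},\qquad \tx'\simeq-x(1-x^{2})+E,\qquad E\simeq1-x^{2}-e^{-U}.
\end{equation}

\begin{lemma}\label{lemma:J}
There is a constant $J\geq0$ such that $\ell^{2}E/\kappa\simeq J$. It vanishes if and only if the solution is exceptional.
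\end{lemma}
\textit{Proof}. By Lemma \ref{lemma:ell}, multiplication by $\ell^{2}$ or $\ell^{-2}$ preserves the relation $\simeq$. Let
\[
I_{0}=\ell^{2}[(1-\tx^{2})e^{U}-1]\simeq\ell^{2}E/\kappa .
\]
By (\ref{eq:closed}),
\[
\ell^{-2}I_{0}'\simeq e^{U}\big\{2xE-2x[E-x(1-x^{2})]-2x^{2}(1-x^{2})\big\}=0 .
\]
This proves the existence of $J$, and $J=0$ if and only if $E\simeq0$. An exceptional solution has $E=\frac12|\phi_{1}|^{2}\simeq0$.

Conversely, suppose that $J=0$. Then $f=0$ by Lemma \ref{lemma:p}. Let
\[
E_{\perp}=|Z|^{2}+|W|^{2}+\tfrac12|\phi_{\perp}|^{2}\leq E .
\]
We have $|\hat\Pi|\leq C|\phi_{\perp}|^{2}$ and $|\hat{j}_{\perp}|\leq C|\phi_{\perp}|$. Lemma \ref{lemma:M} thus gives $|Y|\leq CM|\phi_{\perp}|$. Since $x,Q,Z,M\to0$, equations (\ref{eq:W})--(\ref{eq:chi}) and (\ref{eq:phi}) yield
\[
E_{\perp}'=-2(|Z|^{2}-|W|^{2})+o(1)E_{\perp},\qquad \chi'=|Z|^{2}-|W|^{2}+o(1)E_{\perp}.
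\]
Moreover $|\chi|\leq ME_{\perp}$. Hence $E_{\perp}+2\chi$ is eventually comparable to $E_{\perp}$, and
\[
(E_{\perp}+2\chi)'=o(1)(E_{\perp}+2\chi).
\]
Such a function can decay exponentially only if it vanishes for large $s$. Then $z$, $w$, $\Phi_{\perp}$ and $y$ vanish, and the solution is exceptional. $\Box$

\begin{thm}\label{thm:rad}
Consider an admissible spacetime with matter as described in this section. If it is exceptional, then $\ell$ has a finite positive limit. Otherwise there are constants $J>0$ and $\gamma$ such that $\lambda=\ell^{2}/(2J)$ tends to infinity and, for every $K$,
\begin{align}
\ln t+\gamma&=\lambda-\ln\lambda+\sum_{i=1}^{K}c_{i}\lambda^{-i}+O(\lambda^{-K-1}),\label{eq:exp1}\\
r/t&=1+\sum_{i=1}^{K}d_{i}\lambda^{-i}+O(\lambda^{-K-1}).\label{eq:exp2}
\end{align}
The functions $\Sigma_{+}$, $N_{1}(N_{2}+N_{3})$ and $\cE$ also have expansions to all orders in powers of $1/\lambda$. All the coefficients are rational numbers independent of the solution, and
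\[
c_{1}=\tfrac74,\qquad d_{1}=-\tfrac14,\qquad d_{2}=-\tfrac{17}{32}.
\]
In particular, (\ref{eq:explicit}) holds.
\end{thm}
\textit{Proof}. If $J=0$, then $E\simeq0$. By (\ref{eq:closed}) and Lemma \ref{lemma:lin}, $x\simeq0$, and so $\ell$ converges to a positive number.

Let $J>0$ and put $\epsilon=J/\ell^{2}=1/(2\lambda)$. Then $\epsilon\simeq E/\kappa\to0$ and $\epsilon'=-2x\epsilon$. Since $\ell=O(s)$, a quantity which is $\simeq0$ is $O(\epsilon^{K})$ for every $K$. By (\ref{eq:av0}),
\begin{equation}\label{eq:kE}
\kappa\simeq\frac{1-x^{2}}{1+\epsilon},\qquad E\simeq\frac{\epsilon(1-x^{2})}{1+\epsilon}.
\end{equation}
Let $\zeta=bte^{\chi}$, which tends to $1$ by (\ref{eq:times}). From (\ref{eq:closed}), (\ref{eq:b}) and Lemma \ref{lemma:av},
\[
\tx'\simeq(1-\tx^{2})\Big(\frac{\epsilon}{1+\epsilon}-\tx\Big),\qquad \zeta'\simeq1-(1-x+x^{2})\zeta .
\]
We look for formal power series $\sx(\epsilon)$ and $\sz(\epsilon)$, with constant terms $0$ and $1$, such that
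\[
(1-\sx^{2})\Big(\frac{\epsilon}{1+\epsilon}-\sx\Big)+2\epsilon\sx\frac{d\sx}{d\epsilon}=0,\qquad
1-(1-\sx+\sx^{2})\sz+2\epsilon\sx\frac{d\sz}{d\epsilon}=0 .
\]
At order $\epsilon^{i}$, the $i$th coefficient of $\sx$ occurs with the factor $-1$ in the first equation, and that of $\sz$ occurs with the factor $-1$ in the second. The other terms involve coefficients already determined. So there is a unique solution, its coefficients are rational, and it begins
\[
\sx=\epsilon+\epsilon^{2}+7\epsilon^{3}+\dots,\qquad \sz=1+\epsilon+3\epsilon^{2}+\dots .
\]

Let $\sx_{K}$ be the truncation at degree $K$, and let $\eta=\tx-\sx_{K}(\epsilon)$. Then $\eta'\simeq H(\epsilon,\tx)$, where
\[
H(\epsilon,\xi)=(1-\xi^{2})\Big(\frac{\epsilon}{1+\epsilon}-\xi\Big)+2\epsilon\xi\frac{d\sx_{K}}{d\epsilon}.
\]
We have $\partial_{\xi}H(0,0)=-1$ and $H(\epsilon,\sx_{K}(\epsilon))=O(\epsilon^{K+1})$. Therefore
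\[
\eta'=-(1+o(1))\eta+O(\epsilon^{K+1}).
\]
Since $\epsilon'/\epsilon\to0$, Lemma \ref{lemma:lin} gives $\eta=O(\epsilon^{K+1})$. Given this, $\zeta-\sz_{K}(\epsilon)$ satisfies an equation of the same form. Thus $\sx$ and $\sz$ are asymptotic expansions of $x$ and $bt$ to all orders.

The expansions of $\Sigma_{+}$, $N_{1}(N_{2}+N_{3})$ and $\cE$ now follow from (\ref{eq:dict}) and (\ref{eq:kE}). By (\ref{eq:br}),
\[
\frac{r}{t}\simeq\frac{1}{bt}\Big(\frac{1+\epsilon}{1-x^{2}}\Big)^{1/2}=1-\tfrac12\epsilon-\tfrac{17}{8}\epsilon^{2}+\dots,
\]
which is (\ref{eq:exp2}). Finally, $t\dot\lambda=xbt/\epsilon=1+2\epsilon+11\epsilon^{2}+\dots$. Hence $\lambda$ is eventually increasing, and
\[
\frac{d\ln t}{d\lambda}=1-\frac{1}{\lambda}-\frac{7}{4\lambda^{2}}+\dots
\]
to all orders. Integration gives (\ref{eq:exp1}), and solving for $\lambda$ gives (\ref{eq:explicit}). $\Box$

\section{Conclusions}
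The functions $\ell$ and $r$ were defined by means of a basis which depends on time. It remains to show that they describe the metric in a fixed basis.

\begin{thm}\label{thm:metric}
For every admissible spacetime there is a time independent basis of $\mathfrak{g}$, with structure matrix $\mathrm{diag}(-1,1,1)$ and dual basis $\xi^{a}$, such that
\[
g(t)=[1+O(\ell/t)]\,\big[\ell^{2}\xi^{1}\otimes\xi^{1}+r^{2}(\xi^{2}\otimes\xi^{2}+\xi^{3}\otimes\xi^{3})\big]
\]
in the sense of quadratic forms.
\end{thm}
\textit{Proof}. Let $\beta$ be half the Killing form. It is Lorentzian and independent of $t$, and its matrix in a $g$-orthonormal basis is $V^{-1}n^{-1}$. For a $\beta$-unit timelike vector $X$, let $X^{\flat}=\beta(X,\cdot)$ and
\[
g_{X}=\ell^{2}X^{\flat}\otimes X^{\flat}+r^{2}(\beta+X^{\flat}\otimes X^{\flat}).
\]
The vector $X(t)=\ell e_{1}$ is $\beta$-unit timelike. Since $\ell n_{\perp}=I+O(M)$ and $M\sim\ell/t$, we have $g=[1+O(\ell/t)]g_{X(t)}$.

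As an element of $\mathfrak{g}$, $\dot{X}=\ell\sum_{A}(\omega_{A}-y_{A})e_{A}$. By Lemma \ref{lemma:M} and (\ref{eq:times}), its $\beta$-length is at most $C\ell bM/r\leq C\ell^{2}/t^{3}$. Since $t\dot\ell/\ell\to0$, the curve $X(t)$ converges to a point $X_{\infty}$ of the unit hyperboloid, and its distance to $X_{\infty}$ is $O(\ell^{2}/t^{2})$.

Complete $X_{\infty}$ to a $\beta$-orthonormal basis. With a suitable orientation its structure matrix is $\mathrm{diag}(-1,1,1)$. In this basis, the boost taking $X_{\infty}$ to $X(t)$ is $I+O(\ell^{2}/t^{2})$. Rescaling the basis to be $g_{X_{\infty}}$-orthonormal changes the matrix entries by factors of at most $r/\ell$ for large $t$, so the boost becomes $I+O(\ell/t)$. It is an isometry from $g_{X_{\infty}}$ to $g_{X(t)}$, and the theorem follows. $\Box$

The form $\xi^{2}\otimes\xi^{2}+\xi^{3}\otimes\xi^{3}$ is the pullback of the metric of curvature $-1$ on the space of fibres. Whatever the admissible matter, the base thus becomes hyperbolic and expands at unit speed, while the fibres grow at most logarithmically. The matter enters at leading order only through $\ell$. It grows like $\ln t$ in the presence of rest mass, and like $(\ln t)^{1/2}$ for the non-exceptional solutions of Section \ref{section:rad}.

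Finally, (E2) can neither be weakened by a small multiple of $\rho$ nor be replaced by the condition $\tr P\geq0$.

\begin{prop}\label{prop:sharp}
For every $\alpha\in(0,1)$ there is an expanding metric (\ref{eq:metric}) on $[t_{0},\infty)\times G$ which satisfies (E1), has principal pressures $\alpha\rho$, $-\alpha\rho/2$, $-\alpha\rho/2$, and violates (\ref{eq:limits}).
\end{prop}
\textit{Proof}. Solve (\ref{eq:split}) with $y=z=w=0$, $p_{1}=\alpha\rho$, $p=-\alpha\rho/2$, $\Pi=0$ and
\[
\dot\rho=-\theta\rho-h_{1}p_{1}-2hp ,
\]
starting from data with $\rho,b>0$ which satisfy (\ref{eq:con2}). The last equation is the conservation law, and it ensures that the constraint propagates. Here $j=0$, so (E1) holds. By (\ref{eq:ray}), $\theta$ decreases. Hence $k$ is bounded and the solution is global to the future. Equation (\ref{eq:b}) remains valid, so that $s\to\infty$ and
\[
(\ln\hr)'=\alpha-(1+2\alpha)x+2Q .
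\]
If (\ref{eq:limits}) held, then $x$, $Q$ and $\hr$ would tend to zero. The right hand side would then tend to $\alpha>0$, which contradicts $\hr\to0$. $\Box$

\end{document}
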